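\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dgr}{\mathrm{d_{gr}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QN}{\mathbf{Q}_N}

\title{\bf Pioneer points on the uniform infinite planar quadrangulation: A short proof \emph{via} records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Curien proved that the first $n$ pioneer points of the simple random walk on the uniform infinite planar quadrangulation (UIPQ) reach distance $n^{1/3}$ from the origin, up to polylogarithmic factors. We give a short proof based on first moments. A peeling step brings the explored region closer to infinity only if a new vertex is the unique boundary vertex closest to infinity, and by symmetry this has probability at most $2$ over the perimeter. This observation makes the estimates on apertures, separating cycles and degrees unnecessary, as well as the peeling by layers. It also gives an explicit power of the logarithm.
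\end{abstract}

\section*{Introduction}

The purpose of this note is to give a simple proof of the main theorem of \cite{BC13}. We begin with the definitions.

A quadrangulation is a planar map in which every face has degree four. Maps are rooted at an oriented edge, whose origin is written $\rho$, and $\dgr$ is the graph distance. Let $\QN$ be uniform among rooted quadrangulations with $N$ faces. As $N\to\infty$, the ball of any fixed radius around $\rho$ in $\QN$ converges in law to that of a one-ended infinite quadrangulation $Q_\infty$, the UIPQ \cite{Kri05,CMM13}.

Given $Q_\infty$, run a simple random walk $(X_k)_{k\ge0}$ from $\rho$. Delete the faces incident to $X_0,\dots,X_k$, and call two of the remaining faces adjacent if they share an edge. There is exactly one infinite connected component of faces, which we denote by $W_k$. A time $k\ge1$ is a \emph{pioneer time}, and $X_k$ a \emph{pioneer point}, if $X_k$ is on the boundary of $W_{k-1}$, that is, incident to one of its faces. We list the pioneer points in order as $P_1,P_2,\dots$, we regard $P_0=\rho$ as a pioneer point too, and we set
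\[
D_n=\max_{0\le k\le n}\dgr(\rho,P_k).
\]
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\begin{thm}[Main result]\label{main}
For all $n\ge1$ and $\lambda\ge1$,
\begin{equation}\label{tails}
\PP\big(D_n>\lambda n^{1/3}\big)\le C\lambda^{-1/2}
\qquad\text{and}\qquad
\PP\big(D_n\le\lambda^{-1}n^{1/3}\big)\le C\lambda^{-3/4}.
\end{equation}
Consequently, for every $\kappa>2$, almost surely for all large $n$,
\[
n^{1/3}\log^{-\kappa}(n)\ \le\ D_n\ \le\ n^{1/3}\log^{\kappa}(n).
\]
\end{thm}

The last display, with an unspecified $\kappa$, is Theorem 1 of \cite{BC13}. As in that paper, the proof also bounds the displacement of the walk.

\begin{cor}[Subdiffusivity]\label{subdiff}
For every $\kappa>2$, almost surely $\dgr(\rho,X_n)\le n^{1/3}\log^\kappa(n)$ for all large $n$.
\end{cor}

The exponent in the corollary is not expected to be sharp. On the uniform infinite planar triangulation the true value is now known to be $1/4$ \cite{GH20,GM21}.

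\medskip
Benjamini and Curien explore the map along the walk with Angel's peeling process \cite{Ang03}. They obtain the growth of the perimeter and volume of the explored region from a second exploration, the peeling by layers. This requires Krikun's branching process for separating cycles, uniform bounds on degrees, and estimates on the volume and the tentacles of balls. They then pass from perimeter to distances through a theorem of Curien and Miermont \cite{CMi15} on the \emph{aperture}, the diameter of the boundary of a UIPQ with a boundary. The shortest later treatments we know are those of Curien and Marzouk \cite[Proposition 2]{CM18}, \cite{CM20}. They take the growth of the peeling process from its scaling limit \cite{Bud16,CLG17}, again rely on estimates of the aperture and the tentacles, and give bounds in probability rather than almost sure ones.

\medskip
Here is the idea of our proof. In Schaeffer's construction each vertex has a label, which plays the role of its distance to infinity. Let $-M_n$ be the smallest label seen after $n$ peeling steps. If step $n$ sets a new record, then one of the (at most two) new boundary vertices is strictly closer to infinity than all the other boundary vertices. The law of the unexplored region is invariant under rotation of its boundary, so this has probability at most $2$ over the perimeter. The perimeter is of order $n^{2/3}$, and hence $\EE[M_n]\le Cn^{1/3}$. On the other hand, one reads on the labeled tree that the cluster of the root in $\{\text{labels}>-r\}$ has diameter at most of order $r$ and volume at most of order $r^4$. The diameter gives the upper bound in Theorem \ref{main}. The volume gives the lower bound, because one of the first $n$ steps is likely to swallow about $n^{4/3}$ vertices.

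The record argument (Section \ref{records}) is the new ingredient. It follows the classical computation of records in an exchangeable sequence, known in algorithmics as backwards analysis \cite{Sei93}. Sums of inverse perimeters were already known to measure distances for two particular explorations, by layers and at a uniform edge \cite{CLG17}. The closest argument we know is Kammerer's time reversal of the uniform peeling, which counts the faces along a first-passage geodesic \cite{Kam24}. Here the symmetry comes from the unexplored region and not from the algorithm, so the bound holds for every algorithm. From \cite{BC13} we keep three ideas: peeling along the walk, cutting the tree where its spine first reaches a given label, and comparing volumes for the lower bound.

No result of \cite{BC13} is used. Besides textbook facts, we import only the Schaeffer construction of the UIPQ as a local limit, and two enumeration formulas, \eqref{count} and \eqref{bdg} below.

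\medskip
Section \ref{peeling} describes the peeling process and Section \ref{tree} the labeled tree. Section \ref{geo} contains three estimates, which are combined in Section \ref{proofs}. We end with a few comments.

\section{The peeling process}\label{peeling}

\subsection{Spatial Markov property}

\paragraph{Enumeration.}
A quadrangulation of the $2p$-gon is a planar map with an outer face bounded by a simple cycle of length $2p$, whose other faces are quadrangles. It is rooted on this cycle, with the outer face on the right. By \cite[(2.11)]{BG09}, the number of those with $m\ge p-1$ quadrangles is
\begin{equation}\label{count}
a_{m,p}=\frac{3^{m-p}\,(3p)!\,(2m+p-1)!}{p!\,(2p-1)!\,(m-p+1)!\,(m+2p)!}.
\end{equation}
Each has $m+p+1$ vertices, by Euler's formula. The term $a_{0,1}=1$ counts the \emph{trivial} filling of a $2$-gon, which glues its two sides together, and $a_{N,1}$ is the number of rooted quadrangulations with $N$ faces. Put
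\[
h(p)=p\binom{3p}{p}\Big(\frac4{27}\Big)^p,
\qquad\text{so that}\quad h(1)=\frac49\quad\text{and}\quad h(p)\sim\sqrt{\frac{3p}{4\pi}}.
\]
With $t=2m+p+1$, formula \eqref{count} reads
\[
a_{m,p}=\frac{4\cdot12^m\,(9/2)^p\,h(p)}{t(t-1)}\times 2^{-t}\binom{t}{m+2p}.
\]
The last factor is the probability that a simple random walk on $\mathbb Z$ is at $3p-1$ at time $t$. The de Moivre--Laplace theorem therefore gives
\begin{align}
a_{m,p}&\sim\pi^{-1/2}\,12^m\,(9/2)^p\,h(p)\,m^{-5/2}&&\text{as $m\to\infty$ with $p$ fixed,}\label{asym}\\
a_{m,p}&\ge c\,12^m\,(9/2)^p\,h(p)\,m^{-5/2}&&\text{whenever $m\ge p^2$.}\label{lower}
\end{align}

\paragraph{Pieces.}
A \emph{piece} is a finite rooted planar map $q$ with a distinguished face, the \emph{hole}, bounded by a simple cycle $\partial q$, and whose other faces are quadrangles. Its perimeter is the length of $\partial q$, and $|q|$ is its number of vertices. The root edge alone counts as a piece of perimeter $2$. We write $q\subset Q$ if the rooted quadrangulation $Q$ is obtained by filling the hole of $q$ with a finite or infinite quadrangulation of a polygon. The root determines the position of $q$ in $Q$, face after face, so distinct fillings give distinct maps.

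Thus, if $q$ has $m$ quadrangles and perimeter $2p$, then $\PP(q\subset\QN)=a_{N-m,p}/a_{N,1}$ for large $N$. This event depends only on a bounded neighborhood of the root, so \eqref{asym} yields
\begin{equation}\label{markov}
\PP(q\subset Q_\infty)=12^{-m}\,(9/2)^{p-1}\,\frac{h(p)}{h(1)}.
\end{equation}
This is the form of the spatial Markov property of Angel and Schramm \cite{AS03} that we shall use.

\subsection{Peeling steps and the perimeter}\label{steps}

A \emph{peeling} of $Q_\infty$ is a sequence of pieces $Q_0\subset Q_1\subset\dots\subset Q_\infty$, where $Q_0$ is the root edge. To obtain $Q_{n+1}$, choose an edge of $\partial Q_n$, reveal the unexplored face incident to it, and add this face to $Q_n$ together with the finite regions that it cuts off. The chosen edge must be a function of $Q_0,\dots,Q_n$ and of an auxiliary variable $\xi$, independent of the map (and of the labels introduced later). Let $\F_n=\sigma(\xi,Q_0,\dots,Q_n)$, and let $2\Pi_n$ be the perimeter of $Q_n$.

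Once $\xi$ is fixed, a possible history $(q_0,\dots,q_n)$ occurs if and only if $q_n\subset Q_\infty$. So conditioning on $\F_n$ amounts to conditioning on an event of the form $\{q\subset Q_\infty\}$.

Suppose that $\Pi_n=p$. Let $xy$ be the chosen edge, and let $x,y,u,v$ be the vertices of the revealed face in cyclic order. Each of $u,v$ is either new or already on $\partial Q_n$, which gives four possible shapes. The face leaves one, two or three holes, according as two, one or none of $u,v$ are new. (Two edges that coincide in $Q_\infty$ are regarded as bounding a trivially filled $2$-gon.) The half-perimeters of these holes add up to $p+1$. For each shape, every choice of positive half-perimeters with this sum corresponds to exactly one position of the face.

A \emph{move} consists of a shape, a choice of the infinite hole, and fillings of the other holes. This description does not involve $p$. A move adds some number $m\ge1$ of quadrangles and changes the half-perimeter by some $j\le1$, and it is possible if and only if $p+j\ge1$. In that case, by \eqref{markov}, its conditional probability given $\F_n$ is
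\begin{equation}\label{move}
12^{-m}\,(9/2)^j\,\frac{h(p+j)}{h(p)}.
\end{equation}

We single out the moves in which $u$ is new, $v\in\partial Q_n$, and the finite hole is the one bordered by the side $vx$. They remove $x$ from the boundary. For $i\le p$, the probability of making such a move, with a finite hole of perimeter $2i$ containing $m$ quadrangles, is
\begin{equation}\label{swallow}
12^{-m-1}\,a_{m,i}\,(9/2)^{1-i}\,\frac{h(p+1-i)}{h(p)}.
\end{equation}

The next lemma is all we need to know about the perimeter. Its proof combines the description of $(\Pi_n)$ as an $h$-transform (see \cite{Bud16,CLG17}) with the duality lemma for random walks \cite[XII.2]{Fel71}.

\begin{lemma}\label{green}
For every peeling and every $p\ge1$, we have $\sum_{n\ge0}\PP(\Pi_n=p)\le C\sqrt p$.
\end{lemma}

\begin{proof}
Summing \eqref{move} over moves shows that $(\Pi_n)$ is a Markov chain started from $1$, which jumps from $p$ to $p+j\ge1$ with probability $\mu(j)h(p+j)/h(p)$. Here $\mu$ is a measure on $\{1,0,-1,\dots\}$ that does not depend on $p$, and $\mu(1)=\frac1{12}\cdot\frac92=\frac38$. Let $p\to\infty$ in the identity $\sum_{j>-p}\mu(j)h(p+j)/h(p)=1$. Fatou's lemma shows that $\mu$ is finite, and dominated convergence then shows that it is a probability measure.

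Let $(S_n)$ be a random walk with step law $\mu$ and $S_0=0$. The factors $h$ telescope, and reversing the order of the $n$ steps gives
\[
\frac{h(1)}{h(p)}\,\PP(\Pi_n=p)=\PP\Big(S_n=p-1,\ \min_{k\le n}S_k\ge0\Big)=\PP\Big(S_n=\max_{k\le n}S_k=p-1\Big).
\]
Each time the last event occurs, the walk steps up to $p$ with probability $3/8$, and after that the event can never occur again. So the right-hand side sums over $n$ to at most $8/3$.
\end{proof}

\subsection{Peeling along the walk}\label{walk}

\paragraph{Algorithm $\mathcal W$ \cite{BC13}.}
\begin{quote}
If the walker stands at a vertex $x\in\partial Q_n$, it waits while we peel the edge $xy$ that follows $x$ clockwise on $\partial Q_n$. Otherwise all the edges at its position are known, and it makes one step.
\end{quote}
The variable $\xi$ is a sequence of independent uniform variables, which select the successive edges of the walk. The walk almost surely leaves every finite set, so this defines a peeling.

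\begin{proposition}\label{pioneer}
The walker triggers at least one peeling step at time $k$ if and only if $k$ is a pioneer time. The total number $\theta_n$ of steps triggered by $P_0,\dots,P_n$ is a stopping time of the peeling, with $\theta_n\ge n+1$ and $\EE[\theta_n]\le12(n+1)$.
\end{proposition}

\begin{proof}
We claim that when the walker is about to leave $X_k$, the set of unexplored faces is $W_k$. This set is infinite, connected, and has no face incident to $X_0,\dots,X_k$, so it is contained in $W_k$. Conversely, $W_k$ is infinite, connected, and contains no revealed face, so at each step so far it has stayed in the infinite hole. This proves the claim. Hence the walker arrives on the boundary at time $k+1$ exactly when $k+1$ is a pioneer time.

It follows that $\theta_n$ is the $(n+1)$th peeling step that removes the walker's position from the boundary. By \eqref{swallow} with $i=1$ and $m=0$, each step does so with conditional probability at least $1/12$, whence the bound on $\EE[\theta_n]$.
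\end{proof}

A similar count of the steps triggered by a pioneer point appears in \cite[Section 3.2]{CM20}.

\section{The UIPQ and its labeled tree}\label{tree}

\subsection{The infinite labeled tree}

The plane tree $T_\infty$ consists of a half-line $\varnothing=s_0,s_1,s_2,\dots$, the \emph{spine}, with a finite tree grafted on the left and another on the right of each $s_i$. These are independent Galton--Watson trees with offspring law $(2^{-k-1})_{k\ge0}$. The labels $\ell:T_\infty\to\mathbb Z$ satisfy $\ell(\varnothing)=0$, and their increments along the edges are independent and uniform in $\{-1,0,1\}$.

Let $T$ be one of the grafted trees, with labels shifted so that its root has label $0$. The generating function of trees with positive labels \cite{BDG03}, evaluated at its critical point, gives
\begin{equation}\label{bdg}
\PP\Big(\min_T\ell\le-R\Big)=\frac{2}{(R+1)(R+2)}\qquad\text{for integers }R\ge1.
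\end{equation}
Together with symmetry and the classical tail of the number of vertices $|T|$, this yields
\begin{equation}\label{gw}
\PP\Big(\max_T|\ell|\ge R\Big)\le\frac4{R^2}\qquad\text{and}\qquad\PP(|T|>t)\le\frac C{\sqrt t}\quad(t>0).
\end{equation}

\subsection{Schaeffer construction}

List the corners of $T_\infty$ in clockwise contour order as $(c_i)_{i\in\mathbb Z}$, where $c_0$ is the root corner. A corner has the label of its vertex. The \emph{successor} of $c_i$ is the first $c_j$, $j>i$, with label $\ell(c_i)-1$. It exists because the labels on the spine are unbounded below. Since consecutive corners have labels differing by at most one, the successor is also the first corner after $c_i$ with a smaller label. Draw an arc from each corner to its successor and erase the edges of the tree. Root the resulting map at the arc drawn from $c_0$, oriented by a fair coin.

For the finite analogue, let $z$ be a uniform vertex of $\QN$. Label each vertex $w$ by $\ell_N(w)=\dgr(w,z)-d$, where $d$ is chosen so that the ends of the root edge have labels $0$ and $-1$.

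\begin{theorem}[\cite{CS04,CMM13}]
The map built from $(T_\infty,\ell)$ has the law of $Q_\infty$. Moreover, $(\QN,\ell_N)$ converges in law to $(Q_\infty,\ell)$, in the sense that labeled balls of any fixed radius around the root converge.
\end{theorem}

This convergence is usually stated without the labels, so let us say why they are included. Schaeffer's bijection \cite[Theorem 4]{CS04} builds $(\QN,\ell_N)$ by the successor rule from a uniform labeled tree with $N$ edges. These labeled trees converge locally to $(T_\infty,\ell)$, see \cite{Kes86} and \cite[Section 2.4]{CMM13}. Along a convergent sequence of labeled trees, the arcs at any given vertex are eventually constant \cite[Section 2.3.1]{CMM13}, and so is its label.

From now on $Q_\infty$ is built from $(T_\infty,\ell)$, and the two have the same vertices. Note that the labels of neighbors in $Q_\infty$ differ by exactly one, and that every vertex has a neighbor with a smaller label.

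\section{Geometric estimates}\label{geo}

In this section $(Q_n)$ is an arbitrary peeling, and
\[
M_n=-\min\{\ell(w):w\in Q_n\}.
\]
Thus $M_0=1$. Since every vertex has a neighbor with a smaller label, the minimum is attained only on $\partial Q_n$.

\subsection{Records}\label{records}

\begin{lemma}\label{symmetry}
Let $q$ be a piece of perimeter $2p$ and let $w$ be a vertex of $\partial q$. Then
\[
\PP\big(w\text{ is the unique minimizer of $\ell$ on $q$}\ \big|\ q\subset Q_\infty\big)\le\frac1{2p}.
\]
\end{lemma}

\begin{proof}
We first work in $\QN$, conditionally on $q\subset\QN$ and $z\notin q$. Let $U$ be the map that fills the hole. The pair $(U,z)$ is uniform among quadrangulations of the $2p$-gon with a given number of faces and a marked inner vertex. Moving the root of $U$ along the boundary is a bijection of this set. So the $2p$ boundary vertices all have the same probability of being the unique boundary vertex closest to $z$ in $U$. These events are disjoint, so this probability is at most $1/(2p)$.

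A shortest path in $\QN$ from $z$ to the set $q$ meets $q$ only at its last vertex, and hence lies in $U$. Therefore the minimizers of $\ell_N$ on $q$ are exactly the boundary vertices closest to $z$ in $U$. As $\QN$ has $N+2$ vertices, we get
\[
\PP\big(q\subset\QN,\ w\text{ is the unique minimizer of $\ell_N$ on $q$}\big)\le\frac{\PP(q\subset\QN)}{2p}+\frac{|q|}{N+2}.
\]
Both events depend only on a labeled ball of fixed radius, so we may let $N\to\infty$.
\end{proof}

\begin{proposition}\label{record}
For every stopping time $\theta\ge1$ with finite mean, $\EE[M_\theta]\le C\,\EE[\theta]^{1/3}$.
\end{proposition}

\begin{proof}
Suppose that $M_n>M_{n-1}$. Then every minimizer of $\ell$ on $Q_n$ lies in $\partial Q_n\setminus Q_{n-1}$. This set is contained in $\{u,v\}$, where $x,y,u,v$ is the face revealed at that step. The vertices $u$ and $v$ are neighbors, so their labels differ and the minimizer is unique. Each of them also has a neighbor in $Q_{n-1}$, so $M_n=M_{n-1}+1$. Applying Lemma \ref{symmetry} to the at most two vertices of $\partial Q_n\setminus Q_{n-1}$, we obtain
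\begin{equation}\label{key}
\EE[M_n-M_{n-1}\mid\F_n]\le\frac1{\Pi_n}.
\end{equation}
Since $\{n\le\theta\}\in\F_n$, we can sum \eqref{key} up to $\theta$. For $L\ge1$, we bound the terms with $\Pi_n\le L$ by Lemma \ref{green} and each of the others by $1/L$:
\[
\EE[M_\theta]\le1+\EE\bigg[\sum_{n=1}^\theta\frac1{\Pi_n}\bigg]\le1+\sum_{p\le L}\frac{C\sqrt p}{p}+\frac{\EE[\theta]}L\le C\sqrt L+\frac{\EE[\theta]}L.
\]
Take $L=\EE[\theta]^{2/3}$.
\end{proof}

\subsection{Growth}

\begin{proposition}\label{volume}
For all integers $n,R\ge1$, we have $\PP(|Q_n|\le R^4)\le CR^3/n$.
\end{proposition}

\begin{proof}
Let $\tau$ be the first $k$ with $|Q_k|>R^4$. Sum \eqref{swallow} over $i\le R^2$ and $m\ge R^4$, using \eqref{lower}. On the event $\{\tau>k,\ \Pi_k\ge2R^2\}$ the ratio of values of $h$ in \eqref{swallow} is bounded below, so
\[
\PP(\tau=k+1\mid\F_k)\ \ge\ c\sum_{i\le R^2}\sqrt i\sum_{m\ge R^4}m^{-5/2}\ \ge\ cR^{-3}.
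\]
The events $\{\tau=k+1\}$ are disjoint, so $\sum_k\PP(\tau>k,\ \Pi_k\ge2R^2)\le CR^3$. By Lemma \ref{green} we also have $\sum_k\PP(\Pi_k<2R^2)\le CR^3$. Adding these gives $\EE[\tau]\le CR^3$, and Markov's inequality concludes.
\end{proof}

\subsection{The cluster above a given label}

For an integer $r\ge1$, let $\mathcal C_r$ be the set of vertices that can be joined to $\varnothing$ by a path of $Q_\infty$ on which $\ell>-r$. Its diameter is measured with $\dgr$. Since $Q_n$ is connected and contains $\varnothing$,
\begin{equation}\label{inclusion}
M_n<r\quad\Longrightarrow\quad\text{all the vertices of $Q_n$ belong to }\mathcal C_r.
\end{equation}

\begin{proposition}\label{cluster}
For all integers $r,R\ge1$,
\[
\PP\big(|\mathcal C_r|>R^4\ \text{ or }\ \operatorname{diam}(\mathcal C_r)>8R\big)\le Cr/R.
\]
\end{proposition}

\begin{proof}
We may assume $r\le R$. Let $\sigma$ be the first $i$ with $\ell(s_i)=-r$, and let $\mathcal T$ be the set of vertices of the $2\sigma$ trees grafted on $s_0,\dots,s_{\sigma-1}$. The corners of these vertices form an interval $\{c_i:a<i<b\}$, where $c_a$ and $c_b$ are corners of $s_\sigma$. Consider an arc, from $c_i$ to its successor $c_j$, with exactly one end in $\mathcal T$. Then $[i,j]$ contains $a$ or $b$. As $c_j$ has the smallest label among $c_i,\dots,c_j$, we get $\ell(c_j)\le-r$. Hence $\mathcal C_r\subset\mathcal T$.

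Suppose that $|\ell|<2R$ on $\mathcal T$. Starting from any corner of $\mathcal T$ and following successors, we reach in at most $4R$ steps the first corner $c_j$, $j\ge b$, with label $-2R$. So $\mathcal T$ has diameter at most $8R$ in $Q_\infty$. It is therefore enough to show that each of the following events has probability at most $Cr/R$:
\begin{itemize}
\item[(i)] the labels on the spine reach $R$ before $-r$;
\item[(ii)] in one of the $2\sigma$ trees, some label differs from that of the root by at least $R$;
\item[(iii)] the $2\sigma$ trees have more than $R^4$ vertices in total.
\end{itemize}

The labels on the spine form a lazy simple random walk. So (i) has probability $r/(r+R)$, and $\PP(\sigma>t)\le Cr/\sqrt t$ by the reflection principle. The grafted trees, with shifted labels, are independent of $\sigma$. Given $\sigma$, the events (ii) and (iii) thus have probabilities at most
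\[
2\sigma\,\PP\Big(\max_T|\ell|\ge R\Big)\qquad\text{and}\qquad 2\sigma\,\EE\big[\min(1,|T|/R^4)\big]
\]
respectively. By \eqref{gw}, both are at most $C\sigma/R^2$. Finally,
\[
\EE\big[\min(1,\sigma/R^2)\big]=\frac1{R^2}\int_0^{R^2}\PP(\sigma>t)\,dt\le\frac{Cr}R.\qedhere
\]
\end{proof}

\section{Pioneer points and subdiffusivity}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We peel $Q_\infty$ with Algorithm $\mathcal W$.

\smallskip\noindent\emph{Upper tail.}
Let $D_n^+$ be the largest distance from $\rho$ to a vertex of $Q_{\theta_n}$. This piece contains $P_0,\dots,P_n$, so $D_n\le D_n^+$. Propositions \ref{pioneer} and \ref{record} give $\EE[M_{\theta_n}]\le Cn^{1/3}$. By \eqref{inclusion} and Proposition \ref{cluster},
\[
\PP(D_n^+>8R)\le\PP(M_{\theta_n}\ge r)+\PP(\operatorname{diam}(\mathcal C_r)>8R)\le\frac{Cn^{1/3}}r+\frac{Cr}R.
\]
We may assume $\lambda\ge8$. Taking $r=\lceil\lambda^{1/2}n^{1/3}\rceil$ and $R=\lfloor\lambda n^{1/3}/8\rfloor$ gives
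\begin{equation}\label{plus}
\PP(D_n^+>\lambda n^{1/3})\le C\lambda^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Lower tail.}
Every vertex of $\partial Q_n$ lies on one of the $n$ revealed faces. Since $\theta_n>n$, each of these faces is incident to one of $P_0,\dots,P_n$. So $\partial Q_n$ lies within distance $D_n+2$ of $\rho$. As $\ell(\rho)\ge-1$, it follows that $M_n\le D_n+3$. By \eqref{inclusion} and Propositions \ref{volume} and \ref{cluster},
\[
\PP(D_n\le r-4)\le\PP(M_n<r)\le\PP(|Q_n|\le R^4)+\PP(|\mathcal C_r|>R^4)\le\frac{CR^3}n+\frac{Cr}R.
\]
Since $P_1\ne\rho$ we have $D_n\ge1$, so we may assume $\lambda\le n^{1/3}$. Taking $r=\lfloor\lambda^{-1}n^{1/3}\rfloor+4$ and $R=\lceil\lambda^{-1/4}n^{1/3}\rceil$ makes both terms at most $C\lambda^{-3/4}$. This proves \eqref{tails}.

\smallskip\noindent\emph{Almost sure bounds.}
Fix $2<\kappa'<\kappa$. For $n=2^i$ and $\lambda=i^{\kappa'}$, the bounds \eqref{tails} and \eqref{plus} are summable in $i$. By the Borel--Cantelli lemma, almost surely for all large $i$,
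\[
i^{-\kappa'}2^{i/3}\le D_{2^i}\le D^+_{2^i}\le i^{\kappa'}2^{i/3}.
\]
Both $D_n$ and $D_n^+$ are nondecreasing in $n$. Hence, almost surely for all large $n$,
\[
n^{1/3}\log^{-\kappa}(n)\le D_n\le D_n^+\le n^{1/3}\log^\kappa(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{subdiff}]
The pioneer time of $P_n$ is at least $n$, and up to that time the walk stays in $Q_{\theta_n}$. Hence $\dgr(\rho,X_n)\le D_n^+$.
\end{proof}

\section{Comments}

\paragraph{Other peelings.}
The walk plays no part in Section \ref{geo}. The argument of Section \ref{proofs}, with $n$ in place of $\theta_n$, shows that Theorem \ref{main} holds for the radius $\max_{w\in Q_n}\dgr(\rho,w)$ of any peeling, with constants independent of the algorithm. The bound on $\PP(M_n<r)$ also gives $\EE[M_n]\ge cn^{1/3}$, so Proposition \ref{record} is sharp up to a constant at deterministic times.

\paragraph{Limits of the method.}
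We have no reason to think that the exponents in \eqref{tails}, or the condition $\kappa>2$, are optimal. Our argument concerns only how far a peeling reaches, which is what Theorem \ref{main} requires. The fact that $Q_n$ is also likely to contain a ball of radius of order $n^{1/3}$ around $\rho$ is a separate result, proved for Budd's peeling process in \cite{CM20}.

\end{document}
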